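\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{quest}[thm]{QUESTION}

\newcommand{\e}{{\epsilon}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\whD}{{\widehat D}}
\newcommand{\whV}{{\widehat V}}
\newcommand{\whW}{{\widehat W}}
\newcommand{\wtH}{{\widetilde H}}
\newcommand{\wtU}{{\widetilde U}}
\newcommand{\wtf}{{\widetilde f}}
\newcommand{\vp}{{\varphi}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Refinable maps on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A refinable map is a uniform limit of surjections whose fibers have diameters tending to zero. We prove that a refinable map from a closed topological manifold onto an arbitrary compact metric space is a uniform limit of homeomorphisms. This settles, for closed manifolds of every dimension, the question of Ford and Rogers whether a refinable image of an ANR is an ANR.
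\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

A \emph{compactum} is a compact metric space. Ford and Rogers \cite{FR1978} used the $\e$-maps of Alexandroff \cite{Alexandroff1928} to define the following class of maps between compacta.

\begin{defn}\label{def-refinable}
Let $X$ and $Y$ be compacta. An \emph{$\e$-map} is a continuous surjection $f \colon X \to Y$ all of whose fibers have diameter less than $\e$. A continuous surjection $r \colon X \to Y$ is \emph{refinable} if for each $\e > 0$ there is an $\e$-map $f \colon X \to Y$ at uniform distance less than $\e$ from $r$.
\end{defn}

For example, every \emph{near-homeomorphism}, that is, every uniform limit of homeomorphisms, is refinable. In general, however, a refinable map can change the topological type of a compactum, and one wants to know which properties it preserves. For absolute neighborhood retracts (ANR's), this problem goes back to \cite{FR1978}.

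\begin{quest}[Ford and Rogers]\label{quest-FR}
If $X$ is a compact ANR and $r \colon X \to Y$ is refinable, must $Y$ be an ANR?
\end{quest}

The convergence of the $\e$-maps is essential here. Any proper closed set $A \subset \mS^n$ can be made small by a homeomorphism of $\mS^n$, so there are $\e$-maps of $\mS^n$ onto $\mS^n/A$ for all $\e > 0$. If $A$ is a Cantor set, then this quotient has infinitely generated cohomology and is not an ANR.

Ford and Kozlowski \cite{FK1980} answered Question~\ref{quest-FR} under various additional hypotheses on the map or on its image. Their work locates the difficulty in the local fundamental groups of $Y$.

\begin{thm}\cite{FK1980}\label{thm-FK}
Let $X$ be a finite-dimensional compact ANR, and let $r \colon X \to Y$ be refinable. If $Y$ is locally simply connected, then $Y$ is an ANR.
\end{thm}

Kato \cite{Kato1984} showed that a refinable map onto a calm compactum is a shape equivalence, and deduced the same for every refinable map defined on $\mS^n$. Ferry \cite{Ferry1979} proved that an $\e$-map between closed $n$-manifolds, with $n \geq 5$ and $\e$ small, is homotopic to a homeomorphism; there the target is assumed from the start to be a manifold. To our knowledge, Question~\ref{quest-FR} has remained open for closed manifolds of dimension $n \geq 3$, and even for spheres.

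Our main result answers it for all closed manifolds, in the strongest possible form. By a closed manifold we mean a compact connected topological manifold without boundary, of dimension $n \geq 1$.

\begin{thm}\label{thm-main1}
Let $M$ be a closed manifold, and let $r \colon M \to Y$ be a refinable map onto a compactum. Then $r$ is a near-homeomorphism. In particular, $Y$ is homeomorphic to $M$.
\end{thm}

Thus an upper semicontinuous decomposition of a closed manifold is shrinkable exactly when its quotient map is refinable. With the Arzel\`a--Ascoli Theorem, we also obtain a recognition criterion.

\begin{cor}\label{cor-equicontinuous}
A compactum $Y$ is homeomorphic to a closed manifold $M$ if and only if some equicontinuous family of maps $M \to Y$ contains an $\e$-map for every $\e > 0$.
\end{cor}

The main step in the proof is a local result, which holds for a larger class of spaces. These are the \emph{$n$-circuits} of Definition~\ref{def-circuit}. They include manifolds and generalized manifolds without boundary, and normal complex algebraic varieties.

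\begin{thm}\label{thm-main2}
Let $X$ be a compact ANR, and let $r \colon X \to Y$ be refinable. If a fiber of $r$ has an open neighborhood in $X$ which is an $n$-circuit, then that fiber is cell-like.
\end{thm}

\begin{cor}\label{cor-ANR}
Let $X$ be a compact ANR which is an $n$-circuit, and let $r \colon X \to Y$ be refinable. Then $r$ is cell-like and $Y$ is a finite-dimensional ANR.
\end{cor}

We do not decide Question~\ref{quest-FR} for arbitrary ANR's. For a manifold with boundary, Theorem~\ref{thm-main2} applies only to the fibers which miss the boundary.

The method comes from the work of Clark, Hurder and Lukina \cite{CHL2019} on manifold-like matchbox manifolds. Using \v{C}ech cohomology and approximate inverses in the manner of Eilenberg \cite{Eilenberg1938}, they show that an $\e$-map to a manifold is locally surjective on each leaf, and they turn this into a lifting property. We use the same two steps, with the manifold now as the domain. Local surjectivity becomes the statement that one fixed $\e$-map has degree $\pm 1$ over arbitrarily small open sets of $Y$. Lifting this map shows that all regular coverings of a neighborhood of a point of $Y$ are trivial over \emph{one and the same} smaller neighborhood. A second, much finer, $\e$-map transfers this conclusion to $X$, and so removes the need for the hypothesis on $Y$ in Theorem~\ref{thm-FK}.

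Section~\ref{sec-concepts} introduces circuits, and states the results on cell-like maps that we use. Section~\ref{sec-inverses} constructs approximate inverses and shows that the fibers of $r$ are acyclic; this homological step is in the spirit of \cite{FK1980}, and we claim no novelty for it. Section~\ref{sec-lifting} contains the lifting argument and the proofs of the theorems. Appendix~\ref{appendix-A} proves Proposition~\ref{prop-equivalence}, a version of a result of Ferry which is needed in the last step.

\section{Circuits and cell-like maps}\label{sec-concepts}

All spaces are separable and metrizable, and all maps are continuous. Metrics, and the uniform distance between maps, are denoted by $d$. The \emph{tracks} of a homotopy $H$ are the sets $H(\{x\} \times [0,1])$, and $H$ is a \emph{$\delta$-homotopy} if its tracks have diameter less than $\delta$.

Homology is singular, cohomology is \v{C}ech, and the coefficients are $\mZ$ unless indicated. For $U$ open in a compactum $X$, the cohomology with compact supports is $H^*_c(U) = H^*(X, X - U)$. An inclusion $U \subset U'$ of open subsets of a locally compact space induces an extension map $e \colon H^*_c(U) \to H^*_c(U')$. These maps commute with pull-back by proper maps.

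\subsection{Circuits}\label{subsec-circuits}

\begin{defn}\label{def-circuit}
Let $Z$ be locally compact and locally connected, and let $n \geq 1$. An \emph{$n$-orientation} of $Z$ assigns to each non-empty connected open set $U \subset Z$ a class $\omega_U \in H^n_c(U)$, so that:
\begin{enumerate}
\item $H^n_c(U)$ is infinite cyclic, with generator $\omega_U$;
\item $e(\omega_U) = \omega_{U'}$ whenever $U \subset U'$.
\end{enumerate}
The space $Z$ is an \emph{$n$-circuit} if $\dim Z \leq n$ and each point has an open neighborhood which admits an $n$-orientation.
\end{defn}

By Poincar\'e duality, an $n$-manifold without boundary is an $n$-circuit, whether or not it is orientable. The same holds for a generalized $n$-manifold, that is, a finite-dimensional locally compact ANR with the local homology of $\mathbb{R}^n$; see \cite[Chapter~V]{Bredon1997}. It also holds for a normal, locally orientable, simplicial pseudomanifold without boundary, such as a normal complex variety. In that case, removing the singular set from a connected open set $U$ leaves it connected and does not change $H^n_c(U)$.

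\begin{lemma}\label{lem-orientable}
Let $A$ be a compact subset of an $n$-circuit $Z$, with $H^1(A; \mZ/2) = 0$. Then some open neighborhood of $A$ admits an $n$-orientation.
\end{lemma}
\proof
Let $\cB$ be the family of non-empty connected open sets which admit an $n$-orientation. Each member of $\cB$ has exactly two $n$-orientations, and these restrict to the two $n$-orientations of any smaller member. The germs of $n$-orientations therefore form a double covering of $Z$. By the hypothesis and the continuity of \v{C}ech cohomology, this covering has a section over an open neighborhood $O$ of $A$. The section gives compatible generators $\omega_B$ for all $B \in \cB$ with $B \subset O$.

Let $U \subset O$ be non-empty, connected and open. As $\dim Z \leq n$, the functor $H^{n+1}_c$ vanishes on open subsets of $Z$. The Mayer--Vietoris sequence and passage to direct limits then give an exact sequence
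$$\bigoplus_{B,B'} H^n_c(B \cap B') \longrightarrow \bigoplus_{B} H^n_c(B) \longrightarrow H^n_c(U) \longrightarrow 0 \ ,$$
where $B, B'$ run over the members of $\cB$ contained in $U$. So $H^n_c(U)$ has generators $\omega_B$, and relations $\omega_B = \omega_{B'}$ for $B \cap B' \neq \emptyset$. As $U$ is connected, this group is infinite cyclic. Take $\omega_U$ to be the common image of the classes $\omega_B$.
\endproof

\subsection{Cell-like maps}\label{subsec-celllike}

Let $A$ be a non-empty compact subset of an ANR. Then $A$ is \emph{acyclic} if its reduced cohomology $\wtH^*(A)$ vanishes. It has \emph{property $UV^1$} if it is connected and each neighborhood $U$ of $A$ contains a neighborhood of $A$ all of whose loops are null-homotopic in $U$. It is \emph{cell-like} if it is contractible in each of its neighborhoods. A surjection is cell-like if all of its fibers are.

We use three standard facts. The first is the Vietoris--Begle Theorem \cite{Bredon1997}. For the second see \cite{Lacher1970,Lacher1977}, and for the third see \cite{Haver1975,Lacher1977,Daverman1986}.

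\begin{thm}\label{thm-standard}
Let $X$ be a compact ANR, and let $r \colon X \to Y$ be a surjection onto a compactum.
\begin{enumerate}
\item If the fibers of $r$ are acyclic, then $r^* \colon H^*_c(V) \to H^*_c(r^{-1}(V))$ is an isomorphism for every open $V \subset Y$.
\item A finite-dimensional acyclic compact subset of $X$ with property $UV^1$ is cell-like.
\item If $r$ is cell-like, and $X$ and $Y$ are finite-dimensional, then $Y$ is an ANR, and for each $\eta > 0$ the map $r$ has a homotopy inverse $s \colon Y \to X$ with $d(rs, \id_Y) < \eta$.
\end{enumerate}
\end{thm}

\subsection{Approximation by homeomorphisms}\label{subsec-approx}

A cell-like image of a manifold need not be a manifold, as Bing's dogbone space \cite{Bing1957} shows. To produce homeomorphisms, we use Bing's shrinking criterion; see \cite{Edwards1980} or \cite[Section~5]{Daverman1986}.

\begin{thm}\label{thm-shrinking}
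A surjection $r \colon X \to Y$ of compacta is a near-homeomorphism if and only if for each $\eta > 0$ there is a homeomorphism $h \colon X \to X$ with $d(rh, r) < \eta$ and $\diam h(r^{-1}(y)) < \eta$ for all $y \in Y$.
\end{thm}

A map $\vp \colon M \to M$ is a \emph{$\delta$-equivalence} if there is a map $\psi \colon M \to M$ such that $\vp\psi$ is $\delta$-homotopic to the identity, and $\psi\vp$ is homotopic to the identity by a homotopy $H$ for which $\vp H$ is a $\delta$-homotopy. The following is a case of the $\alpha$-Approximation Theorem.

\begin{thm}\label{thm-alpha}
Let $M$ be a closed $n$-manifold with a fixed metric. For each $\eta > 0$ there is $\delta > 0$ such that every $\delta$-equivalence $\vp \colon M \to M$ is at distance less than $\eta$ from a homeomorphism of $M$.
\end{thm}

This is due to Chapman and Ferry \cite{CF1979} for $n \geq 5$; see Ferry and Weinberger \cite{FW1991} for $n = 4$. Jakobsche proved it for $n = 2$ in \cite{Jakobsche1983}, and for $n = 3$ in \cite{Jakobsche1988} subject to the Poincar\'e Conjecture, which is now Perelman's theorem \cite{MT2007}. The case $n = 1$ is elementary.

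\section{Approximate inverses}\label{sec-inverses}

From now on, $X$ is a compact ANR and $r \colon X \to Y$ is refinable. For $V \subset Y$ set $\whV = r^{-1}(V)$. We write $V \Subset W$ if the closure of $V$ lies in the interior of $W$.

\subsection{Metric estimates}\label{subsec-estimates}

We begin with Eilenberg's construction.

\begin{lemma}\cite{Eilenberg1938}\label{lem-eilenberg}
For each $\eta > 0$ there is $\e > 0$ such that, for every $\e$-map $f \colon X \to Y$, there is a map $g \colon Y \to X$ for which $gf$ is $\eta$-homotopic to $\id_X$.
\end{lemma}
\proof
Embed $X$ isometrically in a Banach space, and let $\rho$ be a retraction of a neighborhood onto $X$. Choose $\e$ so that for each $x \in X$, the open $\e$-ball about $x$ lies in the domain of $\rho$, and its image has diameter less than $\eta$.

As $f$ is a closed map, $Y$ has a finite cover by non-empty open sets $O_i$ with $\diam f^{-1}(O_i) < \e$. Choose points $x_i \in f^{-1}(O_i)$ and a subordinate partition of unity $\{\lambda_i\}$, and set $u(y) = \sum \lambda_i(y) x_i$. For each $x \in X$, the segment from $x$ to $u(f(x))$ lies in the $\e$-ball about $x$. Since $f$ is onto, $g = \rho u$ is defined on all of $Y$. The images of the segments under $\rho$ give the homotopy.
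\endproof

Fix a sequence of $\e_{\ell}$-maps $f_{\ell} \colon X \to Y$ with $\e_{\ell} \to 0$ and $d(f_{\ell}, r) \to 0$. After discarding finitely many terms, Lemma~\ref{lem-eilenberg} provides maps $g_{\ell} \colon Y \to X$, and $\eta_{\ell}$-homotopies $H_{\ell}$ from $\id_X$ to $g_{\ell} f_{\ell}$, where $\eta_{\ell} \to 0$. Any $y \in Y$ has the form $f_{\ell}(x)$, and then
$$d(r g_{\ell}(y), y) \leq d(r g_{\ell} f_{\ell}(x), r(x)) + d(r(x), f_{\ell}(x)) \ .$$
As $r$ is uniformly continuous, we conclude that
\begin{equation}\label{eq-rightinverse}
d(r g_{\ell}, \id_Y) \longrightarrow 0 \ .
\end{equation}
In particular, the diameters of the fibers of $g_{\ell}$ tend uniformly to zero, and hence
\begin{equation}\label{eq-dimension}
\dim Y \leq \dim X \ .
\end{equation}

\begin{lemma}\label{lem-inclusions}
Let $V \Subset W$ be subsets of $Y$. For all sufficiently large $\ell$:
\begin{enumerate}
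\item $f_{\ell}(\whV) \subset W$ and $f_{\ell}^{-1}(V) \subset \whW$;
\item $g_{\ell}(V) \subset \whW$ and $g_{\ell}^{-1}(\whV) \subset W$;
\item each track of $H_{\ell}$ which meets $\whV$ is contained in $\whW$.
\end{enumerate}
\end{lemma}
\proof
The set $W$ contains the $\gamma$-neighborhood of $V$ for some $\gamma > 0$. It suffices that $d(f_{\ell}, r) < \gamma$, that $d(r g_{\ell}, \id_Y) < \gamma$, and that $r H_{\ell}$ be a $\gamma$-homotopy.
\endproof

\subsection{Cohomology of the fibers}\label{subsec-acyclic}

\begin{prop}\label{prop-acyclic}
Every fiber of $r$ is acyclic.
\end{prop}
\proof
Let $A = r^{-1}(y)$, and let $D_t \subset Y$ be the closed ball of radius $t$ about $y$. Fix $t > 0$ and $q \geq 0$, and consider the composition
$$\alpha \colon \wtH^q(D_t) \xrightarrow{\ r^* \ } \wtH^q(\whD_t) \longrightarrow \wtH^q(\whD_{t/2}) \ .$$
The compact set $\whD_{t/2}$ lies in the interior of $\whD_t$, which is an ANR. So the inclusion $\whD_{t/2} \subset \whD_t$ factors up to homotopy through a finite complex, and the image of $\alpha$ is finitely generated.

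Suppose that $\alpha(c) = 0$. For large $\ell$ we have $g_{\ell}(D_{t/3}) \subset \whD_{t/2}$, so the map $r g_{\ell} \colon D_{t/3} \to D_t$ pulls $c$ back to zero. By \eqref{eq-rightinverse}, these maps converge uniformly to the inclusion. The class $c$ is induced by a map from $D_t$ to a finite polyhedron, and sufficiently close maps to this polyhedron are homotopic. Hence $c$ restricts to zero on $D_{t/3}$.

It follows that the image of $\wtH^q(D_t) \to \wtH^q(D_{t/3})$ is a quotient of the image of $\alpha$, and so is finitely generated. The direct limit of the groups $\wtH^q(D_s)$ as $s \to 0$ is $\wtH^q(\{y\}) = 0$. So there is $0 < s < t/3$ for which the restriction $\wtH^q(D_t) \to \wtH^q(D_s)$ is zero.

By Lemma~\ref{lem-inclusions}, for large $\ell$ the inclusion $A \subset \whD_{2t}$ is homotopic to the composition
$$A \xrightarrow{\ f_{\ell} \ } D_s \subset D_t \xrightarrow{\ g_{\ell} \ } \whD_{2t} \ .$$
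Thus $\wtH^q(\whD_{2t}) \to \wtH^q(A)$ is zero. This holds for all $t > 0$, and $\wtH^q(A)$ is the direct limit of the groups $\wtH^q(\whD_{2t})$. So $\wtH^q(A) = 0$.
\endproof

In particular, the closed map $r$ has connected fibers, and so $\whV$ is connected whenever $V$ is. Note also that $Y$ is locally connected, being a quotient of $X$.

\section{Lifting and shrinking}\label{sec-lifting}

In this section we prove Theorems~\ref{thm-main2} and \ref{thm-main1}. Until the end of Section~\ref{subsec-proof2}, we fix $y \in Y$ such that the fiber $A = r^{-1}(y)$ has an open neighborhood which is an $n$-circuit.

\subsection{Local surjectivity}\label{subsec-degree}

By Proposition~\ref{prop-acyclic} and the Bockstein sequence, $H^1(A; \mZ/2) = 0$. So by Lemma~\ref{lem-orientable}, and as $r$ is closed, every sufficiently small connected open neighborhood $W_0$ of $y$ has the property that $\whW_0$ admits an $n$-orientation. Choose such a neighborhood and an $n$-orientation of $\whW_0$. For each non-empty connected open set $V \subset W_0$, Theorem~\ref{thm-standard}(1) lets us define $\omega_V \in H^n_c(V)$ by
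$$r^* \omega_V = \omega_{\whV} \ .$$
These classes form an $n$-orientation of $W_0$.

The next result takes the place of the local surjectivity property in \cite[Appendix~A]{CHL2019}. What matters is that $\ell$ does not depend on $V$.

\begin{prop}\label{prop-degree}
Let $W_1 \Subset W_0$ be a connected open neighborhood of $y$. For all sufficiently large $\ell$ we have $f_{\ell}^{-1}(W_1) \subset \whW_0$, and for every non-empty connected open set $V \subset W_1$,
\begin{equation}\label{eq-degree}
e(f_{\ell}^* \omega_V) = \pm \, \omega_{\whW_0} \quad \text{in } H^n_c(\whW_0) \ .
\end{equation}
\end{prop}
\proof
Choose a non-empty connected open set $W_2 \Subset W_1$. By Lemma~\ref{lem-inclusions}, for large $\ell$ we have maps of pairs
$$(X, X - \whW_0) \xrightarrow{\ f_{\ell} \ } (Y, Y - W_1) \xrightarrow{\ g_{\ell} \ } (X, X - \whW_2) \ ,$$
and $H_{\ell}$ is a homotopy of maps of pairs from the inclusion to their composition. The inclusion induces the isomorphism $e \colon H^n_c(\whW_2) \to H^n_c(\whW_0)$. So the map $e f_{\ell}^* \colon H^n_c(W_1) \to H^n_c(\whW_0)$ is onto. Both groups are infinite cyclic, which proves \eqref{eq-degree} for $V = W_1$. The general case follows, since $e(\omega_V) = \omega_{W_1}$ and $e$ commutes with $f_{\ell}^*$.
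\endproof

\subsection{Lifting to covering spaces}\label{subsec-coverings}

A \emph{regular covering} will mean a principal bundle with a countable discrete structure group. Its total space need not be connected, and it is trivial exactly when it has a section.

The following is a form of the classical fact that a map of degree one between manifolds is surjective on fundamental groups (see \cite{Epstein1966}). We formulate it in terms of coverings because open subsets of $Y$ are not yet known to be semilocally simply connected.

\begin{lemma}\label{lem-lifting}
Let $V$ be a connected space with an $n$-orientation, and let $f \colon U \to V$ be a proper map from a locally compact space. Suppose there is a homomorphism $\deg \colon H^n_c(U) \to \mZ$ with $\deg(f^* \omega_V) = \pm 1$. If $f$ lifts to a regular covering $p \colon E \to V$, then this covering is trivial.
\end{lemma}
\proof
Let $\wtf \colon U \to E$ be a lift. It is proper, because $f$ is proper. Given $z \in E$, choose a connected, evenly covered, open neighborhood $O$ of $p(z)$, and let $O_z$ be the sheet over $O$ which contains $z$. Set
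$$\theta_z = e\big( (p|O_z)^* \omega_O \big) \in H^n_c(E) \ , \qquad m(z) = \deg(\wtf^* \theta_z) \in \mZ \ .$$
By Definition~\ref{def-circuit}(2), the class $\theta_z$ is unchanged when $O$ is replaced by a smaller connected neighborhood of $p(z)$. So it is independent of $O$, and it is the same for all points of $O_z$. Thus $m$ takes a constant value $m(C)$ on each component $C$ of $E$.

Now fix $v \in V$, and a connected, evenly covered, open neighborhood $O$ of $v$. Then $f^{-1}(O)$ is the disjoint union of the open sets $\wtf^{-1}(O_z)$ for $z \in p^{-1}(v)$. So $H^n_c(f^{-1}(O))$ is the direct sum of the groups $H^n_c(\wtf^{-1}(O_z))$, and the components of $f^* \omega_O$ in this sum are the classes $\wtf^* (p|O_z)^* \omega_O$. Hence $m(z) = 0$ for all but finitely many $z \in p^{-1}(v)$, and
\begin{equation}\label{eq-sum}
\sum_{z \in p^{-1}(v)} m(z) = \deg\big( e(f^* \omega_O) \big) = \deg(f^* \omega_V) = \pm 1 \ .
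\end{equation}

As $V$ is connected and locally connected, each component of $E$ is a covering space of $V$. The structure group permutes the components transitively, so they all have the same number $k$ of sheets. By \eqref{eq-sum} some $m(C)$ is non-zero, and therefore $k$ is finite. Then \eqref{eq-sum} reads $k \sum_C m(C) = \pm 1$. So $k = 1$, and each component of $E$ defines a section.
\endproof

Each covering of a neighborhood of $y$ is, of course, trivial near $y$. We can now show that this happens uniformly.

\begin{prop}\label{prop-uniform}
Every open neighborhood $W$ of $y$ contains an open neighborhood $V$ of $y$ such that all regular coverings of $W$ are trivial over $V$.
\end{prop}
\proof
Choose open neighborhoods $W_1 \Subset W_0 \Subset W' \Subset W$ of $y$, with $W_0$ and $W_1$ as in Section~\ref{subsec-degree}. The compact ANR $X$ is uniformly locally contractible. So there is $\e > 0$ such that each non-empty subset of $\whW_0$ of diameter less than $\e$ is contractible in $r^{-1}(W')$.

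Fix one index $\ell$, so large that $f = f_{\ell}$ is an $\e$-map, that $f(r^{-1}(W')) \subset W$, and that the conclusion of Proposition~\ref{prop-degree} holds. The map $f$ is closed and $\diam f^{-1}(y) < \e$. So $y$ has a connected open neighborhood $V \subset W_1$ for which $U = f^{-1}(V)$ has diameter less than $\e$. Since $U \subset \whW_0$, the set $U$ is contractible in $r^{-1}(W')$, and therefore $f \colon U \to W$ is null-homotopic.

Let $E \to W$ be any regular covering. The null-homotopic map $f \colon U \to W$ lifts to $E$, and so the proper map $f \colon U \to V$ lifts to the restriction of $E$ over $V$. Define $\deg \colon H^n_c(U) \to \mZ$ by the equation $e(c) = \deg(c) \, \omega_{\whW_0}$. Then $\deg(f^* \omega_V) = \pm 1$ by \eqref{eq-degree}. By Lemma~\ref{lem-lifting}, $E$ is trivial over $V$.
\endproof

\subsection{Proof of Theorem~\ref{thm-main2}}\label{subsec-proof2}

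The fiber $A$ has dimension at most $n$, and is acyclic by Proposition~\ref{prop-acyclic}. By Theorem~\ref{thm-standard}(2), it remains to verify property $UV^1$.

Let $U$ be an open neighborhood of $A$. As $A$ is connected, we may assume that $U$ is connected. Then $U$ is a connected ANR, so it has a universal covering $\wtU \to U$. Choose open neighborhoods $W \Subset W'$ of $y$ with $r^{-1}(W') \subset U$. Let $V \subset W$ be given by Proposition~\ref{prop-uniform}, and let $V_1 \Subset V$ be an open neighborhood of $y$.

We now choose a second $\e$-map. By Lemma~\ref{lem-inclusions}, there is an index $\ell$ with
$$f_{\ell}(\whV_1) \subset V \ , \qquad g_{\ell}(W) \subset U \ , \qquad H_{\ell}(\whV_1 \times [0,1]) \subset U \ .$$
The pull-back of $\wtU$ by $g_{\ell}$ is a regular covering of $W$, and so is trivial over $V$. That is, $g_{\ell} \colon V \to U$ lifts to $\wtU$. Then $g_{\ell} f_{\ell} \colon \whV_1 \to U$ lifts to $\wtU$, and so does the inclusion $\whV_1 \subset U$, which is homotopic to it. Hence every loop in the neighborhood $\whV_1$ of $A$ is null-homotopic in $U$. This proves Theorem~\ref{thm-main2}.

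Corollary~\ref{cor-ANR} follows from Theorem~\ref{thm-main2}, the inequality \eqref{eq-dimension}, and Theorem~\ref{thm-standard}(3).

\subsection{Proof of Theorem~\ref{thm-main1}}\label{subsec-proof1}

Now let $X = M$ be a closed manifold. The map $g_{\ell} r \colon M \to M$ sends each fiber of $r$ to a point, so a homeomorphism close to it shrinks all of the fibers. To find such a homeomorphism, we use the following form of Ferry's result \cite{Ferry1979} that a fine domination between manifolds of equal dimension is a fine equivalence. A proof is given in Appendix~\ref{appendix-A}.

\begin{prop}\label{prop-equivalence}
Let $M$ be a closed manifold. For each $\delta > 0$ there is $\beta > 0$ with the following property. If $\vp, \psi \colon M \to M$ are maps such that $\psi$ is homotopic to the identity and $d(\vp\psi, \id_M) < \beta$, then $\vp$ is a $\delta$-equivalence.
\end{prop}

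We verify the criterion of Theorem~\ref{thm-shrinking}. Given $\eta > 0$, choose $0 < \eta' < \eta/2$ so that $d(x,x') < \eta'$ implies $d(r(x), r(x')) < \eta/2$. Let $\delta$ correspond to $\eta'$ in Theorem~\ref{thm-alpha}, and let $\beta$ correspond to $\delta$ in Proposition~\ref{prop-equivalence}.

By Corollary~\ref{cor-ANR}, $Y$ is a compact ANR, so $f_{\ell}$ is homotopic to $r$ for all large $\ell$. Fix such an $\ell$ for which $f = f_{\ell}$ and $g = g_{\ell}$ also satisfy
$$d(gf, \id_M) < \beta/2 \ , \qquad d(rg, \id_Y) < \eta/2 \ .$$
By Corollary~\ref{cor-ANR}, Theorem~\ref{thm-standard}(3) and the uniform continuity of $g$, the map $r$ has a homotopy inverse $s \colon Y \to M$ with $d(grs, g) < \beta/2$. Set
$$\vp = gr \ , \qquad \psi = sf \ .$$
Then $\psi$ is homotopic to $sr$, and hence to the identity. Moreover,
$$d(\vp\psi, \id_M) \leq d(grsf, gf) + d(gf, \id_M) < \beta \ .$$
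So $\vp$ is a $\delta$-equivalence, and there is a homeomorphism $h$ of $M$ with $d(h, \vp) < \eta'$.

For each $y \in Y$, the set $h(r^{-1}(y))$ lies in the $\eta'$-ball about $g(y)$, so it has diameter less than $\eta$. Finally,
$$d(rh, r) \leq d(rh, r\vp) + d(rgr, r) < \eta \ .$$
By Theorem~\ref{thm-shrinking}, $r$ is a near-homeomorphism. This proves Theorem~\ref{thm-main1}.

\appendix

\section{Fine dominations of manifolds}\label{appendix-A}

This appendix proves Proposition~\ref{prop-equivalence}. We first recall the ``eventual'' Hurewicz Theorem; compare \cite{Lacher1970,Ferry1979}. Call an inclusion $O \subset O'$ of non-empty spaces \emph{null} if it induces zero on reduced homology, and every loop in $O$ is null-homotopic in $O'$.

\begin{lemma}\label{lem-hurewicz}
For each $k \geq 1$ there is an integer $m_k$ such that any composition of $m_k$ null inclusions factors through a $k$-connected space.
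\end{lemma}
\proof
Let $O_0 \subset O_1 \subset O_2$ be null inclusions. Then $O_0$ lies in one path component of $O_1$. Attach $2$-cells to this component to make it simply connected. Its inclusion in $O_2$ extends over these cells, so we can take $m_1 = 2$.

Set $m_{k+1} = 2 m_k + 1$. Given $m_{k+1}$ null inclusions, the first $m_k$ and the last $m_k$ of them factor through $k$-connected spaces $K$ and $K'$. The resulting map $K \to K'$ factors through the middle inclusion. So it is zero on $H_{k+1}$, and hence on $\pi_{k+1}$ by the Hurewicz Theorem. It therefore extends over a $(k+1)$-connected space obtained by attaching $(k+2)$-cells to $K$.
\endproof

Let $n = \dim M$. Below, $\vp, \psi \colon M \to M$ are maps with $\psi$ homotopic to the identity and $d(\vp\psi, \id_M) < \beta$. Let $B(x,a)$ be the open ball of radius $a$ about $x \in M$, and set
$$N(x,a) = \vp^{-1}(B(x,a)) \ .$$
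For $a \geq \beta$ this set contains $\psi(x)$, and so is non-empty.

\begin{lemma}\label{lem-null}
For each $a > 0$ there is $0 < b < a$, depending only on $M$ and $a$, such that if $\beta \leq b$, then the inclusion $N(x,b) \subset N(x,a)$ is null for all $x \in M$.
\end{lemma}
\proof
By compactness, there is $0 < b < a/2$ such that each ball $B(x,2b)$ lies in an open $n$-cell $B_x \subset B(x,a/2)$. Set $O = N(x,b)$ and $O' = \psi^{-1}(O)$. If $\beta \leq b$, then the triangle inequality gives
\begin{equation}\label{Aeq-cell}
O' \subset B_x \ , \qquad \psi(B_x) \subset N(x,a) \ .
\end{equation}

Let $\cO$ be the orientation system of $M$. A homotopy from $\psi$ to the identity identifies $\psi^*\cO$ with $\cO$, in such a way that $\psi$ preserves the fundamental class in $H_n(M; \cO)$. By restriction, the proper map $\psi \colon O' \to O$ takes the locally finite fundamental class $[O']$ to $[O]$. So for $c \in H^*_c(O; \cO)$ we have
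$$\psi_*(\psi^* c \cap [O']) = c \cap [O] \ .$$
By Poincar\'e duality, $\psi_* \colon H_*(O') \to H_*(O)$ is onto. By \eqref{Aeq-cell}, the map $\psi \colon O' \to N(x,a)$ factors through the cell $B_x$. It follows that the inclusion $O \subset N(x,a)$ is zero on reduced homology.

In particular, $O$ lies in one component $N$ of $N(x,a)$, and $\psi(B_x) \subset N$. Also $H_1(O) \to H_1(M)$ is zero, so $O$ is orientable. Let $V$ be a component of $O$, choose an orientation of $V$, and orient $U = \psi^{-1}(V)$ using $\psi^*\cO \cong \cO$. Evaluation on $[U]$ defines $\deg \colon H^n_c(U) \to \mZ$, with $\deg(\psi^* \omega_V) = \pm 1$. The map $\psi \colon U \to N$ factors through $B_x$, so it lifts to the universal covering of $N$. By Lemma~\ref{lem-lifting}, this covering is trivial over $V$. So every loop in $V$ is null-homotopic in $N$.
\endproof

Apply Lemma~\ref{lem-null} successively $m_n$ times, and then Lemma~\ref{lem-hurewicz}. For each $a > 0$ we obtain $0 < c(a) < a$, depending only on $M$ and $a$, with this property:
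\begin{itemize}
\item[$(*)$] if $\beta \leq c(a)$, then for all $x \in M$ and $0 \leq k \leq n$, every map $\mS^k \to N(x, c(a))$ is null-homotopic in $N(x,a)$.
\end{itemize}

\proof[Proof of Proposition~\ref{prop-equivalence}]
Set $a_n = \delta/4$, and $a_{k-1} = c(a_k)/2$ for $k = n, \ldots, 0$. Then $a_{-1} < a_0 < \cdots < a_n$ and $a_{-1} < \delta/16$. Choose $0 < \beta \leq a_{-1}$ so that any two maps to $M$ at distance less than $\beta$ are $\delta$-homotopic. Then $\vp\psi$ is $\delta$-homotopic to the identity. It remains to construct the homotopy from the identity to $\psi\vp$.

As $M$ is an $n$-dimensional compact ANR, for each $\gamma > 0$ there are a finite simplicial complex $K$ of dimension at most $n$, maps $u \colon M \to K$ and $v \colon K \to M$, and a $\gamma$-homotopy $G$ from $\id_M$ to $vu$. Take $\gamma$ so small that $\vp G$ is a $\beta$-homotopy. Subdivide $K$ so that $\diam \vp v(\sigma) < \beta$ for each simplex $\sigma$, and choose a point $x_{\sigma} \in \vp v(\sigma)$.

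Define $F$ to be $v$ on $K \times \{0\}$, and $\psi\vp v$ on $K \times \{1\}$. We extend $F$ over the cells $\sigma \times [0,1]$ by induction on $k = \dim \sigma$, so that
\begin{equation}\label{Aeq-induction}
F(\sigma \times [0,1]) \subset N(x_{\sigma}, a_k) \ .
\end{equation}
The set $\sigma \times \{0,1\}$ is mapped into $N(x_{\sigma}, 2\beta)$. If $\tau$ is a proper face of $\sigma$, then $d(x_{\tau}, x_{\sigma}) < \beta$, so by induction $\tau \times [0,1]$ is mapped into $N(x_{\sigma}, a_{k-1} + \beta)$. Both radii are at most $2 a_{k-1} = c(a_k)$. The boundary of $\sigma \times [0,1]$ is a $k$-sphere, so $(*)$ gives an extension which satisfies \eqref{Aeq-induction}.

Now concatenate three homotopies: $G$ from $\id_M$ to $vu$; then $F \circ (u \times \id)$ from $vu$ to $\psi\vp vu$; then the reverse of $\psi\vp G$, from $\psi\vp vu$ to $\psi\vp$. The images under $\vp$ of their tracks have diameters at most $\beta$, $2 a_n$ and $3\beta$, respectively. The sum of these bounds is $\delta/2 + 4\beta < \delta$. So $\vp$ is a $\delta$-equivalence.
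\endproof

\end{document}
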